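# Completeness in AM and the Polynomial Hierarchy for approximating the diameter of permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diameter of a permutation group is the number of moves needed to reach its most distant element from a given set of generators. Deciding whether it is at most a bound given in unary is $\Pi_2^p$-complete, but the complexity of approximating it has remained undetermined. We determine this complexity for every constant factor $\gamma$. For $\gamma<2$ the problem is $\Pi_2^p$-complete. For every $\gamma\ge 2$ it is complete for $\mathsf{prAM}$, the class of promise problems with Arthur–Merlin protocols. Approximating the mean word length is $\mathsf{prAM}$-complete for every constant factor greater than one. Thus a classical problem of computational group theory, whose statement mentions neither circuits nor randomness, is complete for Arthur–Merlin games. Approximate upper bounds on the diameter have short deterministic certificates if and only if all Arthur–Merlin protocols can be derandomized.

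## 1 Introduction

Many questions about puzzles, sorting procedures and interconnection networks ask how many moves are needed in the worst case. When the moves are permutations, this number is the diameter of a Cayley graph. Its computational complexity has been studied since the work of Even and Goldreich [6] in 1981.

Rubik's Cube is the standard example. Bob scrambles the cube, and Alice has to restore it in at most $k$ moves. For a set $S$ of permutations generating a group $G$, Alice wins the corresponding game if
$$\forall g\in G\ \ \exists j\le k\ \ \exists s_1,\dots,s_j\in S\cup S^{-1}:\quad g=s_1\cdots s_j .$$
Lohrey and Rosowski [17] proved that deciding this is $\Pi_2^p$-complete when $k$ is given in unary. In this paper we ask what happens if we only need to distinguish diameter at most $k$ from diameter greater than $\gamma k$.

### 1.1 The Role of the Factor Two

If Alice can solve more than half of all positions in $k$ moves, then she can solve every position in $2k$ moves. For $\gamma\ge2$, Bob may therefore be replaced by a player who scrambles at random. This gives an Arthur–Merlin protocol, as Guruswami, Micciancio and Regev [11] observed for codes and lattices.

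Two questions remain. Is $2$ really the factor at which the universal quantifier loses its power? And is the randomness needed, or does a small diameter have a short deterministic certificate, at least up to some large constant factor? We answer both.

### 1.2 Our Contribution

**A classification for all constant factors.** Approximating the diameter within $\gamma$ is $\Pi_2^p$-complete for $1\le\gamma<2$ and $\mathsf{prAM}$-complete for every constant $\gamma\ge2$ (Theorem 2). All reductions are deterministic polynomial-time many-one reductions.

**Mean word length.** For the mean length of a group element there is no such threshold. The problem is $\mathsf{prAM}$-complete for every constant $\gamma>1$ (Theorem 3).

**Consequences for derandomization.** Deterministic certificates for any one constant factor $\gamma\ge 2$ exist if and only if $\mathsf{prAM}=\mathsf{prNP}$. Finding them would prove $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ (Corollary 14).

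### 1.3 Literature overview

**General area.** Membership in a permutation group can be decided in polynomial time [8], but short words are harder to find. Even and Goldreich [6] proved NP-hardness of the length and diameter problems. Jerrum [15] proved PSPACE-completeness of the length problem with a binary bound. Recent work treats binary bounds [18] and the parameterized diameter problem [16]. For bounds on the diameter itself, see [2, 13].

Babai [1] introduced Arthur–Merlin games in order to classify problems about groups. Few natural complete problems for them are known, as Drucker [5] points out. The examples we are aware of are set lower bounds in the style of Goldwasser and Sipser [9], the VC dimension of set systems described by circuits [20], and stochastic constraint satisfaction [5]. Each has a circuit or an explicit random player in its statement.

**Closely related work.** The covering radius of a binary linear code is the diameter of an elementary abelian permutation group. McLoughlin [19] proved that computing it is $\Pi_2^p$-complete. Guruswami, Micciancio and Regev [11] proved $\Pi_2^p$-hardness for some factor greater than one, NP-hardness for every constant factor, and containment in AM for the factor two. Battaglioni and Marinelli [3] recently obtained gap hardness for sparse codes. To our knowledge, the bounds inherited from [11] were the best available for approximating the diameter with a unary bound, and no AM-hardness result was known.

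Mossel and Umans [20] found a similar threshold at two for the succinct VC dimension. Like them, we reduce the error of a protocol with an extractor, an idea going back to Sipser [21]. Our gadgets defeat a bounded number of assignments by inspecting one violated constraint for each. This is related to the covering soundness of Guruswami, Håstad and Sudan [10], but we do not need the PCP theorem.

### 1.4 Technical Overview

The hardness proof has three steps.

**(S1) A satisfiability problem.** Let $B$ be the set of vectors $y$ for which a formula $\varphi(y,\cdot)$ is satisfiable. We have to distinguish the case that $B$ is the whole space from the case that the $r$-fold sumset of $B$ avoids a subspace. This is $\Pi_2^p$-hard for $r=1$ and $\mathsf{prAM}$-hard for every $r$.

**(S2) Forcing alternations.** We construct subgroups $H$ and $U$ and count how often a word must alternate between them. This amounts to covering a vector by few $H$-conjugates of $U$. The elements of $H$ store assignments in registers, arranged in $r+1$ levels.

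Each level forces the solution to contain a *team* of almost $t$ conjugates that stores satisfying assignments on all lower levels. In a yes-instance one team serves all levels. In a no-instance the teams forced by higher levels can only contribute elements of $B$, so they cannot produce our target vector. Every level then needs a new team, and the gap approaches $r+1$.

**(S3) Charging for alternations.** We place many copies of the group on a path. The generators of $H$ act at one end and those of $U$ at the other. Every alternation requires moving a copy along the whole path, and this cost dominates the word length.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. For a finite group $G=\langle S\rangle$, the *length* $|g|$ is the least number of elements of $S\cup S^{-1}$ with product $g$. The maximum and the mean of $|g|$ over $G$ are denoted by $\operatorname{diam}(S)$ and $\operatorname{mean}(S)$. For $B\subseteq\mathbb F_2^M$, the set of sums of $r$ elements of $B$ is denoted by $rB$.

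A promise problem is in $\mathsf{prAM}$ if it has a polynomial-time protocol with error at most $1/3$ in which Arthur sends random coins, Merlin replies, and Arthur decides deterministically. A promise problem is contained in a class of languages if some language of that class contains all its yes-instances and none of its no-instances. We use the following published results.

- **(F1)** From generators of $G\le\operatorname{Sym}(n)$, one can compute in polynomial time transversals for the chain of pointwise stabilizers [8]. Hence one can test membership in $G$ and sample elements of $G$ within exponentially small statistical distance of uniform.
- **(F2)** Every problem in $\mathsf{prAM}$ has a protocol that accepts yes-instances with probability $1$ and no-instances with probability at most $1/2$ [7].
- **(F3)** For $2\rho\le M$ there is a polynomial-time computable map $\operatorname{Ext}:\{0,1\}^M\times\{0,1\}^{O(\log M)}\to\{0,1\}^{\rho}$ with the following property. If the first argument is uniform on a set of size at least $2^{2\rho}$ and the second is uniform and independent, then the output is within statistical distance $1/4$ of uniform [12].
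- **(F4)** Deciding $\forall y\,\exists w\ \varphi(y,w)$ for a 3-CNF formula $\varphi$ is $\Pi_2^p$-complete [22, 23].

## 3 Diameter Problems

**Definition 1.** For $\gamma\ge1$, the problem $\gamma$-Diameter is the following.

> **Instance:** A set $S\subseteq\operatorname{Sym}(n)$ and a positive integer $k$ in unary.
> **Yes:** $\operatorname{diam}(S)\le k$.
> **No:** $\operatorname{diam}(S)>\gamma k$.

The problem $\gamma$-Mean Length is defined in the same way with $\operatorname{mean}(S)$ in place of $\operatorname{diam}(S)$.

Our main results are the next two theorems.

**Theorem 2.** *Let $\gamma$ be a constant. If $1\le\gamma<2$, then $\gamma$-Diameter is $\Pi_2^p$-complete. If $\gamma\ge2$, then $\gamma$-Diameter is $\mathsf{prAM}$-complete.*

**Theorem 3.** *For every constant $\gamma>1$, $\gamma$-Mean Length is $\mathsf{prAM}$-complete.*

### 3.1 Technical Remarks

All generators produced by our reductions are involutions, and the upper bounds do not use inverses of generators. Both theorems therefore also hold for directed Cayley graphs.

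For the non-constant factor $n$, deterministic certificates do exist. Give a word of length at most $k$ for each of the at most $n^2$ transversal elements in (F1). Every group element is a product of fewer than $n$ of them, so $n$-Diameter is in $\mathsf{prNP}$.

### 3.2 Containment

We first prove the upper bounds. The case of the factor two follows the argument of [11].

**Lemma 4.** *At least half of the elements of $G$ have length at least $\operatorname{diam}(S)/2$. Moreover, $\operatorname{mean}(S)\ge\operatorname{diam}(S)/2$.*

*Proof.* Let $g^*$ have maximum length. Then $|x|+|x^{-1}g^*|\ge\operatorname{diam}(S)$ for all $x$, and $x\mapsto x^{-1}g^*$ is a bijection of $G$. Both claims follow. ∎

**Lemma 5.** *The problem $\gamma$-Diameter is in $\Pi_2^p$ for $\gamma\ge1$ and in $\mathsf{prAM}$ for $\gamma\ge2$. The problem $\gamma$-Mean Length is in $\mathsf{prAM}$ for every constant $\gamma>1$.*

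*Proof.* The first claim follows from the quantified formula in the introduction and (F1).

For the second, Arthur samples two elements of $G$, and Merlin must give words of length at most $k$ for both. He can always do so in a yes-instance. In a no-instance he succeeds with probability at most $1/4+o(1)$ by Lemma 4.

For the third, we may assume that $\gamma$ is rational. Arthur samples a sufficiently large constant number of elements. Merlin must give words for them, each of length at most $2k$, with average length at most $(1+\gamma)k/2$.

In a yes-instance, Lemma 4 gives $\operatorname{diam}(S)\le2k$, and Hoeffding's inequality shows that Merlin succeeds with probability at least $2/3$. Now consider a no-instance. If $\operatorname{diam}(S)>4k$, then by Lemma 4 some sample is likely to have length greater than $2k$. Otherwise all lengths lie in $[0,4k]$ and have mean greater than $\gamma k$, so Hoeffding's inequality bounds his success probability by $1/3$. ∎

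## 4 The complexity of Sumset-Sat

For a 3-CNF formula $\varphi(y,w)$ with $y\in\mathbb F_2^M$ and $w\in\mathbb F_2^{M'}$, let
$$B_\varphi=\{0\}\cup\{y:\exists w\ \varphi(y,w)\}.$$

**Definition 6.** For a constant $r\ge1$, the problem $r$-Sumset-Sat is the following.

> **Instance:** A 3-CNF formula $\varphi(y,w)$.
> **Yes:** For every $y$ there is a $w$ that satisfies $\varphi(y,w)$.
> **No:** There is a subspace $Y\le\mathbb F_2^M$ of dimension $r$ with $Y\cap rB_\varphi=\{0\}$.

**Lemma 7.** *The problem $1$-Sumset-Sat is $\Pi_2^p$-hard. For every $r\ge 1$, the problem $r$-Sumset-Sat is $\mathsf{prAM}$-hard.*

*Proof.* For the first claim, take an instance of (F4) and add an unused variable to $y$. If the sentence is false, then some nonzero $y$ has no witness, and we let $Y$ be its span.

For the second claim, take a protocol as in (F2) and fix its input. Let it use $\rho\ge r$ coins, padding if necessary, and put $M=2\rho(r+1)$. Let $B'$ consist of those $y\in\mathbb F_2^M$ for which, for every seed $\sigma$, Merlin has an accepted reply to the coins $\operatorname{Ext}(y,\sigma)$. There are polynomially many seeds. The Cook–Levin construction therefore gives, in polynomial time, a 3-CNF formula $\varphi$ with $B'=\{y:\exists w\ \varphi(y,w)\}$.

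In a yes-instance, $B'=\mathbb F_2^M$. In a no-instance, at most half of all coin strings have an accepted reply, so (F3) gives $|B'|<2^{2\rho}$. Hence $|rB_\varphi|\le2^{2\rho r}$. For $i=1,\dots,r$ choose
$$y_i\notin rB_\varphi+\operatorname{span}(y_1,\dots,y_{i-1}).$$
This is possible because the excluded set has size at most $2^{2\rho r+r-1}<2^M$. The vectors $y_i$ are independent since $0\in rB_\varphi$, and their span meets $rB_\varphi$ only in $0$. ∎

## 5 The complexity of Alternation Width

In this section we consider a simplified problem, in which moves inside each of two subgroups are free and only alternations are counted.

**Definition 8.** Let $H,U$ be subgroups of a finite group. The *width* of $g\in\langle H,U\rangle$ is the least $j\ge0$ with $g\in H(UH)^j$. The *alternation width* $\operatorname{wd}(H,U)$ is the maximum width of an element of $\langle H,U\rangle$.

**Theorem 9.** *Fix integers $t>r\ge1$. From an instance of $r$-Sumset-Sat one can compute in polynomial time sets $S_H,S_U$ of involutions, generating permutation groups $H,U$, such that the following hold.*

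1. *In a yes-instance, $\operatorname{wd}(H,U)\le t$.*
2. *In a no-instance, $\operatorname{wd}(H,U)\ge(r+1)(t-r)$.*
3. *Every element of $H$ is a product of at most $|S_H|$ elements of $S_H$, and likewise for $U$.*

*Moreover, $\langle H,U\rangle$ is a $2$-group.*

The proof occupies the rest of this section. We use the constants
$$u=t-r,\qquad \ell=r+1,\qquad m=\ell u-1,\qquad K=2^m.$$

### 5.1 Introducing the Gadgets

**Registers.** Let $\mathcal E$ be the family of nonempty subsets of $[t]$ of even size. A *register* $z$ consists of a vector $y(z)\in\mathbb F_2^M$ and one block $z^E\in\mathbb F_2^{M'}$ for each $E\in\mathcal E$. The registers form a vector space $R$ over $\mathbb F_2$. Let $\varphi_E$ be the copy of $\varphi$ on the variables $(y(z),z^E)$. A register is *certified* if it satisfies $\varphi_E$ for at least one $E$. In that case $y(z)\in B_\varphi$.

A *window* is a set $J$ of at most $3|\mathcal E|$ coordinates of $R$. A pattern $\beta\in\mathbb F_2^J$ is *refuting* if, for every $E$, it falsifies some clause of $\varphi_E$ whose variables all lie in $J$. Choosing one violated clause for each $E$ shows that
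$$z\text{ is not certified}\iff z|_J\text{ is refuting for some window }J. \tag{1}$$

**The group $H$.** Let $T=\mathbb F_2^{m+t}$. Its elements are called *tags*. We define groups $H_j$ acting on $T$ and on sets $P_j$ of *probes*. Every probe will have a window and a pattern on that window.

Let $H_0=T$ act on $T$ by translation, and let $P_0=\emptyset$. For $j=1,\dots,\ell$, make the following definitions.

- The set of *views* of level $j$ is $Q_j=T\times(P_{j-1}\cup\{\bot\})^K$. The group $H_{j-1}$ acts on it coordinatewise, fixing $\bot$.
- A set of views is *exposed* if it has a nonempty subset of even size with the following property. In some position $\kappa\in[K]$, all views of the subset contain probes with the same window, and the sum of their patterns is refuting.
- A *mask* is a set $F\subseteq Q_j$ with $|F|\le m$ all of whose $u$-element subsets are exposed.
- A *cell* of level $j$ is a pair $(e,F)$ of a view and a mask. Let $\Omega_j$ be the set of these cells. The group $H_{j-1}$ acts on $\Omega_j$ by $h(e,F)=(he,F)$, leaving the mask unchanged.
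- The set $P_j$ consists of $P_{j-1}$ and all triples $(\omega,J,\beta)$ with $\omega\in\Omega_j$, a window $J$, and a pattern $\beta\in\mathbb F_2^J$.
- The group $H_j$ is the wreath product $R^{\Omega_j}\rtimes H_{j-1}$. An element $(z,h)$ acts on $T$ and $P_{j-1}$ as $h$ does, and maps a new probe $(\omega,J,\beta)$ to $(h\omega,J,\beta+z(h\omega)|_J)$.

Put $H=H_\ell$ and $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_\ell$. An element $h\in H$ is specified by an arbitrary tag and an arbitrary register $z_h(\omega)$ for each cell $\omega\in\Omega$. We abbreviate $y_h(\omega)=y(z_h(\omega))$. The definitions give
$$z_{gh}(\omega)=z_g(\omega)+z_h(g^{-1}\omega),\qquad h^{-1}(\omega,J,\beta)=\big(h^{-1}\omega,\ J,\ \beta+z_h(\omega)|_J\big). \tag{2}$$
The action of $h$ on $Q_j$ and $\Omega_j$ depends only on its tag and on its registers at levels less than $j$.

**The group $U$.** Let $V$ be the vector space of all maps $v:\Omega\times[r]\to\mathbb F_2^M\times\mathbb F_2$. By (2), a linear action of $H$ on $V$ is given by
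$$(h\cdot v)(\omega,i)=\big(y+c\,y_h(\omega),\ c\big),\qquad\text{where }(y,c)=v(h^{-1}\omega,i).$$
Let $U\le V$ consist of all $v$ such that, for every cell $\omega=(e,F)$ and every $i$,

- $v(\omega,i)\in\{(0,0),(0,1)\}$ if $e\notin F$, and
- $v(\omega,i)=(0,0)$ if $e\in F$.

We regard $H$ and $U$ as subgroups of the $2$-group $G_0=V\rtimes H$.

We say that $h$ *opens* the cell $(e,F)$ if $h^{-1}e\notin F$. The subspace $h\cdot U$ consists of the maps whose value at $(\omega,i)$ lies in $\{(0,0),(y_h(\omega),1)\}$ if $h$ opens $\omega$, and is zero otherwise. Consequently, $v\in h_1\cdot U+\dots+h_j\cdot U$ if and only if
$$v(\omega,i)\in\operatorname{span}\{(y_{h_a}(\omega),1):h_a\text{ opens }\omega\}\qquad\text{for all }\omega,i. \tag{3}$$

**Lemma 10.** *We have $\langle H,U\rangle=G_0$. For $v\in V$ and $h\in H$, the element $vh$ has width at most $j$ if and only if there are $h_1,\dots,h_j\in H$ with $v\in h_1\cdot U+\dots+h_j\cdot U$.*

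*Proof.* Fix $\omega=(e,F)$ and $i$. Elements $h$ with different tags give different views $h^{-1}e$. Since $|T|>m\ge|F|$, some $h$ opens $\omega$. It still does so after any change of $z_h(\omega)$. Hence, for every $y$, the map with value $(y,1)$ at $(\omega,i)$ and zero elsewhere lies in a conjugate of $U$. These maps span $V$, which proves the first claim.

For the second claim, let $g_0,\dots,g_j\in H$ and $v_1,\dots,v_j\in U$. With $h_a=g_0\cdots g_{a-1}$ we have
$$g_0v_1g_1\cdots v_jg_j=\Big(\sum_{a=1}^jh_a\cdot v_a\Big)\,(g_0\cdots g_j).$$
The elements $h_1,\dots,h_j$ and the product $g_0\cdots g_j$ can be prescribed arbitrarily and independently. ∎

In the next two subsections we write $z_a$ and $y_a(\omega)$ for $z_{h_a}$ and $y_{h_a}(\omega)$.

### 5.2 The Case of a Yes-Instance

**Lemma 11.** *In a yes-instance, every $v\in V$ lies in $h_1\cdot U+\dots+h_t\cdot U$ for some $h_1,\dots,h_t\in H$.*

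*Proof.* Give $h_1,\dots,h_t$ distinct tags. We choose their registers level by level, maintaining the following invariant for all cells treated so far:
$$\sum_{a\in E}z_a(\omega)\text{ is certified for every }E\in\mathcal E. \tag{4}$$

Let $\omega=(e,F)$ have level $j$, and suppose that all lower levels have been treated. The views $h_a^{-1}e$ are already determined, and they are distinct because their tags differ.

No set of these views is exposed. Indeed, suppose that position $\kappa$ of $e$ contains the probe $(\omega',J,\beta)$. By (2), the patterns in position $\kappa$ of the views indexed by $E\in\mathcal E$ add up to
$$|E|\,\beta+\sum_{a\in E}z_a(\omega')|_J=\sum_{a\in E}z_a(\omega')|_J.$$
This pattern is not refuting, by (4) and (1). A position containing $\bot$ cannot expose anything.

Since $F$ is a mask, at most $u-1$ of the views lie in $F$. Thus at least $t-u+1=r+1$ of the elements $h_a$ open $\omega$. Choose distinct indices $a_0,\dots,a_r$ among them.

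For $i\in[r]$, let $y_{a_i}(\omega)$ be the first component of $v(\omega,i)$. Put $y_a(\omega)=0$ for all other $a$, including $a_0$. Then $v(\omega,i)$ lies in the span of $(y_{a_i}(\omega),1)$ and $(y_{a_0}(\omega),1)=(0,1)$. Hence (3) holds at $\omega$.

It remains to fill the other blocks. As the instance is a yes-instance, for each $E\in\mathcal E$ there is a $w_E$ satisfying $\varphi\big(\sum_{a\in E}y_a(\omega),w_E\big)$. Set $z_a(\omega)^E=w_E$ for $a=\min E$, and $z_a(\omega)^E=0$ otherwise. Then $\sum_{a\in E}z_a(\omega)$ satisfies $\varphi_E$, so (4) holds at $\omega$. ∎

### 5.3 The Case of a No-Instance

Let $Y$ be the subspace promised by Definition 6, with basis $b_1,\dots,b_r$. Define $v^*\in V$ by $v^*(\omega,i)=(b_i,0)$ for all $\omega$ and $i$.

**Lemma 12.** *There are no $h_1,\dots,h_m\in H$ with $v^*\in h_1\cdot U+\dots+h_m\cdot U$.*

*Proof.* Suppose that there are. Call $I\subseteq[m]$ a *$j$-team* if $|I|=u$ and the register $\sum_{a\in E}z_a(\omega)$ is certified for every nonempty $E\subseteq I$ of even size and every cell $\omega$ of level less than $j$.

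We construct pairwise disjoint sets $I_\ell,I_{\ell-1},\dots,I_1$, in this order, such that $I_j$ is a $j$-team. This is a contradiction, because $\ell u>m$.

Assume that $I_\ell,\dots,I_{j+1}$ have been chosen, and let $A$ be the set of remaining indices. Suppose that $A$ contains no $j$-team.

**Step 1: Some cell of level $j$ is opened by no $h_a$ with $a\in A$.** Let $I\subseteq A$ have size $u$. Since $I$ is not a $j$-team, (1) provides a nonempty even subset $E_I\subseteq I$, a cell $\omega_I$ of level less than $j$, and a window $J_I$ such that
$$\sum_{a\in E_I}z_a(\omega_I)|_{J_I}\quad\text{is refuting}.$$
There are at most $2^m=K$ sets $I$. Let $e\in Q_j$ have tag $0$ and list all the probes $(\omega_I,J_I,0)$, padded with $\bot$. Put
$$F=\{h_a^{-1}e:a\in A\}.$$

We claim that $F$ is a mask. Clearly $|F|\le m$. Any $u$-element subset of $F$ equals $\{h_a^{-1}e:a\in I\}$ for some $I\subseteq A$ of size $u$ whose views are distinct. Consider the views indexed by $E_I$, in the position belonging to $I$. By (2), they contain probes with window $J_I$ whose patterns add up to the refuting pattern above. So the subset is exposed.

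Hence $\omega=(e,F)$ is a cell of level $j$. By construction, no $h_a$ with $a\in A$ opens it.

**Step 2: The earlier teams cannot produce $v^*$ at $\omega$.** By (3) and Step 1, for each $i\in[r]$ there is a set $C_i\subseteq I_{j+1}\cup\dots\cup I_\ell$ with
$$(b_i,0)=\sum_{a\in C_i}(y_a(\omega),1).$$
The last coordinate shows that $|C_i|$ is even. Therefore the parity vector
$$\big(|C_i\cap I_{j+1}|,\dots,|C_i\cap I_\ell|\big)\bmod 2$$
lies in the even-weight subspace of $\mathbb F_2^{\ell-j}$. Since $\ell-j\le r$, this subspace has dimension at most $r-1$. So there is a nonempty $\Gamma\subseteq[r]$ whose parity vectors add up to zero.

Let $C$ be the symmetric difference of the sets $C_i$ with $i\in\Gamma$. It meets each earlier team in a set of even size, and
$$0\ne\sum_{i\in\Gamma}b_i=\sum_{j'=j+1}^{\ell}\ \sum_{a\in C\cap I_{j'}}y_a(\omega).$$
Each $I_{j'}$ is a $j'$-team, and $\omega$ has level $j<j'$. Thus every inner sum is either empty or the $y$-part of a certified register. In both cases it belongs to $B_\varphi$.

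There are at most $r$ inner sums and $0\in B_\varphi$. We have found a nonzero element of $Y\cap rB_\varphi$, which is impossible. Hence $A$ contains a $j$-team, and the construction continues. ∎

### 5.4 The Representation by Permutations

*Proof of Theorem 9.* Lemmas 10 and 11 give statement 1. Lemmas 10 and 12 show that $v^*$ has width at least $m+1=(r+1)(t-r)$, which is statement 2.

Let $S_U$ be the standard basis of $U$. Let $S_H$ consist of the elements of $H$ with exactly one nonzero bit among their tag and registers. The elements with only a nonzero tag form, together with the identity, an elementary abelian $2$-group. By (2), the same holds for the elements supported on the registers of a single level. Every element of $H$ is a product of one element from each of these $\ell+1$ groups, taken from level $\ell$ down to the tags. This proves statement 3 and shows that all generators are involutions.

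We let $G_0$ act on
$$X=T\ \sqcup\ P_\ell\ \sqcup\ \big(\Omega\times[r]\times[M]\times\mathbb F_2^2\big).$$
On the first two parts, $H$ acts as before and $V$ acts trivially. On the third part, put
$$h(\omega,i,\mu,b,c)=\big(h\omega,\ i,\ \mu,\ b+c\,y_h(h\omega)_\mu,\ c\big),$$
$$v(\omega,i,\mu,b,c)=\big(\omega,\ i,\ \mu,\ b+y_\mu,\ c+c'\big),\qquad\text{where }(y,c')=v(\omega,i).$$
By (2), the first formula defines an action of $H$, and conjugating the permutation $v$ by $h$ gives the permutation $h\cdot v$. So this is an action of $G_0$.

The action is faithful. If $vh$ fixes all tags and all probes with one-element windows, then $h=1$. The third part then shows that $v=0$.

Finally, $m$, $K$, $\ell$, $|T|$ and $|\mathcal E|$ are constants, so there are polynomially many windows. We have $|Q_j|=|T|(|P_{j-1}|+1)^K$, and there are at most $(|Q_j|+1)^m$ masks of level $j$. Whether a set is a mask can be checked directly. Each of the constantly many levels thus increases the size polynomially. Hence $X$ and the generators can be computed in polynomial time. ∎

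## 6 The Reduction to Diameter

We now remove the assumption that moves inside $H$ and $U$ are free. The following lemma applies to any pair of permutation groups.

**Lemma 13.** *Let $H=\langle S_H\rangle$ and $U=\langle S_U\rangle$ be permutation groups on $X$ of diameter at most $D$, and let $w=\operatorname{wd}(H,U)$. For $N\ge2$, let $S$ consist of the following permutations of $X\times[N]$:*

- *the swaps $\sigma_p$, $1\le p<N$, which exchange $(x,p)$ and $(x,p+1)$ for all $x\in X$;*
- *the elements of $S_H$, acting on $X\times\{1\}$ only;*
- *the elements of $S_U$, acting on $X\times\{N\}$ only.*

*Then*
$$(w-1)N(N-1)\ \le\ \operatorname{diam}(S)\ \le\ (w+2)N(N-1)+(2w+1)DN.$$

*Proof.* Put $G_0=\langle H,U\rangle$. Think of the $N$ copies of $X$ as tokens on a path. Each token has a state in $G_0$, initially the identity. A swap exchanges two adjacent tokens. An element of $S_H$ multiplies the state of the token at position $1$, and an element of $S_U$ multiplies the state of the token at position $N$. An element of $G_0\wr\operatorname{Sym}(N)$ is the same as a choice of final positions and final states.

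For the upper bound, write each desired state as an element of $H(UH)^w$. Applying $\sigma_1,\dots,\sigma_{N-1}$ in this order takes the first token to position $N$ and moves every other token down by one. Call this a *shift*, and call $N$ consecutive shifts a *lap*. A lap uses $N(N-1)$ swaps and restores the order of the tokens.

During a lap, each token visits position $1$ and then position $N$. It can therefore receive one factor from $H$ followed by one from $U$, at a cost of at most $D$ each. After $w+1$ laps, all states are correct. At most $N(N-1)/2$ further swaps produce the desired order. This proves the upper bound and shows that $\langle S\rangle=G_0\wr\operatorname{Sym}(N)$.

For the lower bound, choose $g^*\in G_0$ of width $w$, and consider any word that gives every token the state $g^*$. The sequence of generators received by one token contains at least $w$ maximal runs of generators of $U$. Between consecutive runs the token receives a generator of $H$, so it travels from position $N$ to position $1$ and back.

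Each token thus makes at least $2(w-1)(N-1)$ steps. A swap moves exactly two tokens by one step, so the word contains at least $(w-1)N(N-1)$ swaps. ∎

*Proof of Theorem 2.* Containment is Lemma 5. For hardness, put $r=\lfloor\gamma\rfloor$. Since $r+1>\gamma$, we can choose a constant $t>r$ with
$$(r+1)(t-r)-1>\gamma(t+3).$$
Apply Theorem 9 to an instance of $r$-Sumset-Sat. Then apply Lemma 13 with $D=\max(|S_H|,|S_U|)$ and $N=(2t+1)D+1$, and set
$$k=(t+3)N(N-1).$$
The degree $|X|N$, the number of generators and the value of $k$ are polynomial in the input size.

In a yes-instance, $w\le t$, and hence
$$\operatorname{diam}(S)\le(t+2)N(N-1)+(2t+1)DN=k.$$
In a no-instance,
$$\operatorname{diam}(S)\ge\big((r+1)(t-r)-1\big)N(N-1)>\gamma k.$$
So $r$-Sumset-Sat reduces to $\gamma$-Diameter. By Lemma 7, this gives $\Pi_2^p$-hardness for $\gamma<2$, where $r=1$, and $\mathsf{prAM}$-hardness for every $\gamma$. ∎

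*Proof of Theorem 3.* Containment is Lemma 5. By Lemma 4, we have $\operatorname{diam}(S)/2\le\operatorname{mean}(S)\le\operatorname{diam}(S)$. The identity map therefore reduces $2\gamma$-Diameter to $\gamma$-Mean Length, and Theorem 2 applies. ∎

**Corollary 14.** *Let $\gamma\ge2$ be a constant.*

1. *The problem $\gamma$-Diameter is in $\mathsf{prNP}$ if and only if $\mathsf{prAM}=\mathsf{prNP}$. In that case, $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.*
2. *It is not $\mathsf{coNP}$-hard unless the polynomial hierarchy collapses.*

*Proof.* The equivalence follows from Theorem 2. If $\mathsf{NEXP}\subseteq\mathsf{P/poly}$, then $\mathsf{NEXP}=\mathsf{MA}$ [14]. Together with $\mathsf{prAM}=\mathsf{prNP}$, this would give $\mathsf{NEXP}=\mathsf{NP}$, contradicting the nondeterministic time hierarchy theorem. For the second statement, $\mathsf{coNP}$-hardness would give $\mathsf{coNP}\subseteq\mathsf{AM}$, which collapses the hierarchy [4]. ∎

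## 7 Conclusion

We have classified the approximation of the diameter of a permutation group, with a unary bound, for every constant factor. Below two it is as hard as the exact problem. From two onwards it is complete for Arthur–Merlin games. The elementary protocol for the factor two is therefore best possible in two senses. Its factor cannot be reduced unless the polynomial hierarchy collapses, and its randomness cannot be removed without derandomizing all of AM.

Several questions remain. The exponent of our reduction grows with $\gamma$, so the range between constant factors and the factor $n$ is not classified. The group in Section 5 is a $2$-group, but the path in Section 6 introduces a symmetric group. It would be interesting to obtain the same classification for the diameter of solvable groups. Our construction also relies on noncommutativity, and it does not decide whether approximating the covering radius of codes or lattices is AM-hard.

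## References

[1] L. Babai. Trading group theory for randomness. *STOC*, 1985.

[2] L. Babai and Á. Seress. On the diameter of permutation groups. *European J. Combin.* 13, 1992.

[3] M. Battaglioni and F. Marinelli. Hardness and inapproximability of the covering radius for LDPC codes. arXiv:2611.22617, 2026.

[4] R. Boppana, J. Håstad and S. Zachos. Does co-NP have short interactive proofs? *Inform. Process. Lett.* 25, 1987.

[5] A. Drucker. A PCP characterization of AM. *ICALP*, 2011. arXiv:1002.3664.

[6] S. Even and O. Goldreich. The minimum-length generator sequence problem is NP-hard. *J. Algorithms* 2, 1981.

[7] M. Fürer, O. Goldreich, Y. Mansour, M. Sipser and S. Zachos. On completeness and soundness in interactive proof systems. *Advances in Computing Research* 5, 1989.

[8] M. Furst, J. Hopcroft and E. Luks. Polynomial-time algorithms for permutation groups. *FOCS*, 1980.

[9] S. Goldwasser and M. Sipser. Private coins versus public coins in interactive proof systems. *STOC*, 1986.

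[10] V. Guruswami, J. Håstad and M. Sudan. Hardness of approximate hypergraph coloring. *SIAM J. Comput.* 31, 2002.

[11] V. Guruswami, D. Micciancio and O. Regev. The complexity of the covering radius problem. *Comput. Complexity* 14, 2005.

[12] V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56, 2009.

[13] H. A. Helfgott and Á. Seress. On the diameter of permutation groups. *Ann. of Math.* 179, 2014.

[14] R. Impagliazzo, V. Kabanets and A. Wigderson. In search of an easy witness: exponential time vs. probabilistic polynomial time. *J. Comput. System Sci.* 65, 2002.

[15] M. Jerrum. The complexity of finding minimum-length generator sequences. *Theoret. Comput. Sci.* 36, 1985.

[16] M. Lohrey. The parameterized diameter problem for permutation groups. arXiv:2612.04549, 2026.

[17] M. Lohrey and A. Rosowski. On the complexity of diameter and related problems in permutation groups. *ICALP*, 2023.

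[18] M. Lohrey and A. Thumm. Word length and diameter in permutation groups. arXiv:2609.26307, 2026.

[19] A. McLoughlin. The complexity of computing the covering radius of a code. *IEEE Trans. Inform. Theory* 30, 1984.

[20] E. Mossel and C. Umans. On the complexity of approximating the VC dimension. *J. Comput. System Sci.* 65, 2002.

[21] M. Sipser. Expanders, randomness, or time versus space. *J. Comput. System Sci.* 36, 1988.

[22] L. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.

[23] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.
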